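# A direct proof of the Dadarlat–Pennig theorems on homotopy symmetric C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dadarlat and Pennig proved that a separable nuclear C\*-algebra $A$ is homotopy symmetric if and only if it has property (QH). We give a short proof by writing down an additive inverse of the identity in $[[A,\mathcal K\otimes A]]$. It uses no absorption theorem, exact sequence or composition of asymptotic morphisms. We also prove their theorem on torsion-free nilpotent groups without embeddings into $\mathcal O_2$.

## 1. Introduction

### Definitions and statements

Let $H=\ell^2$. Write $\mathcal K\subset L(H)$ for the compact and bounded operators, and "cpc" for completely positive and contractive. For a C\*-algebra $B$ put
$$
\mathsf CB=\{g\in C([0,1],B):g(0)=0\},\qquad 
\mathfrak AB=C_b([1,\infty),B)/C_0([1,\infty),B).
$$
Up to asymptotic equality, an asymptotic morphism from $A$ to $B$ is a $*$-homomorphism $A\to\mathfrak AB$. A homotopy is a $*$-homomorphism $A\to\mathfrak A\,C([0,1],B)$. The homotopy classes $[[A,\mathcal K\otimes B]]$ form an abelian monoid under block sum. A separable C\*-algebra $A$ is *homotopy symmetric* if the class of
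$$j:A\to\mathcal K\otimes A,\qquad j(a)=e_{11}\otimes a,$$
has an additive inverse.

Call a sequence of cpc maps $\varphi_n:A\to B_n$ an *asymptotic embedding* if
$$
\|\varphi_n(ab)-\varphi_n(a)\varphi_n(b)\|\to0,\qquad \limsup_n\|\varphi_n(a)\|=\|a\|\qquad(a,b\in A).
$$
The algebra $A$ has *property (QH)*, also called connectivity, if there is an asymptotic embedding $\gamma_n:A\to\mathsf CL(H)$.

This is the formally weakest of the four versions of (QH) in [DP, Proposition 2.5]. The others require values in $\mathsf C\mathcal K$, or that $(\mathrm{ev}_1\circ\gamma_n)$ be an asymptotic embedding, or both. Step 1 in Section 3 derives the strongest version from the weakest, so we do not assume their equivalence.

We prove both main results of [DP], which are Theorems 3.1 and 4.3 there.

**Theorem A.** *A separable nuclear C\*-algebra $A$ has property (QH) if and only if it is homotopy symmetric. In that case $[[A,\mathcal K\otimes B]]\cong E(A,B)\cong KK(A,B)$ for every separable $B$.*

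**Theorem B.** *Let $G$ be a countable torsion-free nilpotent group. The kernel $I(G)$ of the trivial representation $\iota:C^*(G)\to\mathbb C$ has property (QH) and is homotopy symmetric.*

### Previous proofs

In [DP], homotopy symmetry is deduced from (QH) in three stages.

1. Kasparov's absorption theorem [K] and an approximate version of Voiculescu's absorption theorem give inverses for discrete asymptotic morphisms with unital coefficients.
2. A Puppe sequence, split exactness in the asymptotic category, and Thomsen's composition pairing [T] extend this to nonunital coefficients.
3. An exact sequence of Thomsen [T] passes from discrete to continuous parameters.

I know of no other proof of this implication. The later papers [DP2] and [G] quote it.

The proof of Theorem B in [DP] also uses Blanchard's embedding of continuous fields into $C(X)\otimes\mathcal O_2$ [B]. Gabe [G] later showed that a separable exact C\*-algebra has (QH) exactly when its primitive ideal space has no nonempty compact open subset. His proof uses the ideal-related $\mathcal O_2$-embedding theorem and Rørdam's purely infinite ASH algebra.

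### What is new

The theorems are known, and the contribution is their proofs.

For Theorem A, one construction replaces all three stages. We substitute an approximate unit of $A$ for the variable of the cone. This gives null-homotopic, almost multiplicative maps into matrices over $A$ itself, rather than over its unitization. Scaling the approximate unit switches these maps on and off continuously. The result is a null-homotopic asymptotic morphism having $j$ as a corner, and the complementary corner is the inverse of $j$.

For Theorem B, we give a short proof that Gabe's spectral condition implies (QH) for nuclear algebras, and we check that condition for $I(G)$ directly.

### Results used

Besides basic facts about C\*-algebras and group representations, we use the following.

* A nuclear algebra has the completely positive approximation property. Quotients and ideals of nuclear algebras, and C\*-algebras of amenable groups, are nuclear [BO].
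* Every cone $D=\mathsf CB$ is quasidiagonal [V]. That is, for each finite subset of $D$ and $\varepsilon>0$, some cpc map $D\to M_k$ is multiplicative and norm preserving to within $\varepsilon$ on that subset. The same then holds for compact subsets. As in [DP], this serves to compare the versions of (QH).
* A $*$-homomorphism from a separable nuclear algebra to a quotient C\*-algebra has a cpc lift [CE]. We need this only for the easy direction of Theorem A.
* For separable $A$ and $B$, one has $[[A,\mathcal K\otimes B]]\cong E(A,B)$ if $A$ is homotopy symmetric [DL], and $E(A,B)\cong KK(A,B)$ if $A$ is nuclear [CH]. As in [DP], these give the last sentence of Theorem A.

## 2. Two lemmas on compressions

Both lemmas use standard arguments. The first is the Hahn–Banach approximation of states by sums of vector functionals, in matrix form (compare [BO, Chapter 1] and [K]). The second is the multiplicative domain computation followed by a rotation.

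Inner products are linear in the second variable. A *column over $A$* is an element $x=\sum_i\xi_i\otimes a_i$ of the algebraic tensor product of a Hilbert space with $A$. For an operator $T$ on that space, put
$$x^*Tx=\sum_{i,l}\langle\xi_i,T\xi_l\rangle\, a_i^*a_l\in A.$$
We call $x$ *contractive* if $\|x^*x\|\le1$. Taking the $\xi_i$ orthonormal identifies $x$ with an ordinary finite column matrix.

**Lemma 1.** *Let $A$ be nuclear and let $\varphi_n:A\to L(H_n)$ be an asymptotic embedding. For every finite $F\subset A$ and $\varepsilon>0$ there are a finite direct sum $\varphi$ of the maps $\varphi_n$, with repetitions allowed, and a contractive column $x$ over $A$ such that*
$$\|x^*\varphi(a)x-a\|<\varepsilon\qquad(a\in F).$$

*Proof.* Choose cpc maps $\alpha:A\to M_k$ and $\beta:M_k\to A$ with $\|\beta\alpha(a)-a\|<\varepsilon$ on $F$. Write the positive matrix $[\beta(e_{il})]$ as $b^*b$ with $b\in M_k(A)$. Then
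$$\beta(T)=\sum_{m=1}^k w_m^*Tw_m,\qquad w_m=(b_{m1},\dots,b_{mk})^{\mathsf T}.$$
It suffices to approximate $\alpha$ pointwise by maps $v^*\varphi(\cdot)v$, where $\varphi$ is a finite direct sum of the $\varphi_n$ and $v:\mathbb C^k\to H_\varphi$ is a contraction. Indeed, the column $x=(vw_m)_{m=1}^k$ satisfies
$$x^*x=\beta(v^*v),\qquad x^*\varphi^{\oplus k}(a)x=\beta(v^*\varphi(a)v).$$

Adjoin a new unit to $A$. Extend $\alpha$ and $\varphi_n\oplus0$ to unital completely positive maps $\alpha^+:A^+\to M_k$ and $\varphi_n^+:A^+\to L(H_n\oplus\mathbb C)$. The $\varphi_n^+$ induce an injective $*$-homomorphism
$$A^+\to\prod_n L(H_n\oplus\mathbb C)\Big/\bigoplus_n L(H_n\oplus\mathbb C).\tag{1}$$
The maps $v^*\varphi^+(\cdot)v$, with $\varphi^+$ a finite direct sum of the $\varphi_n^+$ and $v$ arbitrary, form a convex cone. Identify each bounded linear map $\theta:A^+\to M_k$ with the functional $\widehat\theta(c)=\sum_{i,l}\theta(c_{il})_{il}$ on $M_k(A^+)$. Pointwise convergence then becomes weak\* convergence.

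Suppose $\alpha^+$ is not in the closure of this cone. By Hahn–Banach there is a self-adjoint $c\in M_k(A^+)$ with $\widehat{\alpha^+}(c)<0$ and
$$\sum_{i,l}\langle\zeta_i,\varphi_n^+(c_{il})\zeta_l\rangle\ge0$$
for all $n$ and all vectors $\zeta_1,\dots,\zeta_k$. Thus $[\varphi_n^+(c_{il})]\ge0$ for all $n$. Injectivity of (1) gives $c\ge0$, contradicting complete positivity of $\alpha^+$.

So maps $v^*\varphi^+(\cdot)v$ approximate $\alpha^+$ arbitrarily well on $F\cup\{1\}$. Then $v^*v$ is close to $1$, and a small rescaling makes $v$ contractive. Finally, discard the added coordinates, on which $A$ acts as zero. ∎

**Lemma 2.** *Let $\Gamma,\varphi:A\to\mathfrak AB$ be $*$-homomorphisms. Suppose $X\in\mathfrak AB$ is a contraction with $X^*\Gamma(a)X=\varphi(a)$ for all $a$. Then*
$$\psi(a)=\Gamma(a)-X\varphi(a)X^*$$
*is a $*$-homomorphism, and $\varphi\oplus\psi$ is homotopic to $0\oplus\Gamma$.*

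*Proof.* For $d=\Gamma(a)X-X\varphi(a)$, expansion gives
$$d^*d+\varphi(a)^*(1-X^*X)\varphi(a)=0.$$
Both terms are positive, so
$$\Gamma(a)X=X\varphi(a),\qquad X^*X\varphi(a)=\varphi(a).$$
These identities and their adjoints give $\psi(a)X=0$ and $\psi(a)\psi(b)=\psi(a)\Gamma(b)=\psi(ab)$. Hence $\psi$ is a $*$-homomorphism.

For $s\in[0,1]$ set
$$
Y_s=\begin{pmatrix}\sqrt s\\ \sqrt{1-s}\,X\end{pmatrix},\qquad
\Phi_s(a)=Y_s\varphi(a)Y_s^*+\begin{pmatrix}0&0\\0&\psi(a)\end{pmatrix}.
$$
Since $Y_s^*Y_s\varphi(a)=\varphi(a)$ and $\psi(a)X=0$, the two summands are orthogonal $*$-homomorphisms. The parameter $s$ enters only through continuous scalar coefficients. Thus $\Phi$ defines a $*$-homomorphism into $\mathfrak A\,C([0,1],M_2(B))$, with $\Phi_0=0\oplus\Gamma$ and $\Phi_1=\varphi\oplus\psi$. ∎

## 3. Proof of Theorem A

### (QH) implies homotopy symmetry

Let $\gamma_n:A\to D=\mathsf CL(H)$ be an asymptotic embedding. Fix finite sets $F_1\subset F_2\subset\cdots$ with dense union in $A$.

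**Step 1: passing to matrices.** For $g\in D$ put $g_s(r)=g(sr)$. Each map $g\mapsto g_s$ is a $*$-homomorphism, and $s\mapsto g_s$ is a continuous path from $0$ to $g$. Since $D$ is quasidiagonal, there is a cpc map $\theta_n:D\to M_{k_n}$ that is multiplicative and norm preserving to within $1/n$ on the compact set $\{\gamma_n(a)_s:a\in F_n,\ s\in[0,1]\}$. Define
$$\eta_n:A\to\mathsf CM_{k_n},\qquad \eta_n(a)(s)=\theta_n(\gamma_n(a)_s).$$
These maps are cpc and asymptotically multiplicative, and $(\mathrm{ev}_1\circ\eta_n)$ is an asymptotic embedding.

**Step 2: compressing to the identity.** For each $n$, apply Lemma 1 to the tail $(\mathrm{ev}_1\circ\eta_m)_{m\ge n}$, with the set $F_n$ and tolerance $1/n$. Rename the resulting finite direct sum of maps $\eta_m$ as $\eta_n$, and its size as $k_n$. The multiplicative defect of a direct sum is the maximum of the defects of its summands, so the new sequence is still asymptotically multiplicative. We now have contractive columns $x_n\in A^{k_n}$ with
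$$x_n^*\,\eta_n(a)(1)\,x_n\longrightarrow a\qquad(a\in A).\tag{2}$$

By functional calculus, $A$ has an approximate unit of positive contractions $e$, each satisfying $ue=e$ for some positive contraction $u\in A$. Replacing $x_n$ by $ex_n$ with $\|ex_n-x_n\|<1/n$ preserves (2). So we may assume that
$$u_nx_n=x_n$$
entrywise, for some positive contractions $u_n\in A$.

**Step 3: the inverse.** For a positive contraction $u\in A$, entrywise functional calculus gives a $*$-homomorphism
$$\mathsf CM_k\to M_k(A),\qquad g\mapsto g(u)=[g_{il}(u)].$$
The entries lie in $A$ because $g(0)=0$. (Substitution of an approximate unit for a cone variable is familiar from [CH] and [V].) The element $g(ru)$ is norm continuous in $r\in[0,1]$ and vanishes at $r=0$. Moreover,
$$ux=x\quad\Longrightarrow\quad g(u)x=g(1)x\qquad(x\in A^k).\tag{3}$$

Choose a continuous $h:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. For $t\ge1$ and $s\in[0,1]$, define the block diagonal matrix
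$$
\Gamma^s_t(a)=\bigoplus_{n\ge1}\ \eta_n(a)\big(s\,h(t-n)\,u_n\big)\ \in\ \mathcal K\otimes A.
$$
Only blocks with $|t-n|<2$ can be nonzero. Hence $\Gamma_t^s(a)$ is jointly continuous in $(s,t)$. Each $\Gamma^s_t$ is cpc, and
$$
\sup_s\|\Gamma_t^s(ab)-\Gamma_t^s(a)\Gamma_t^s(b)\|
\le\max_{|t-n|<2}\|\eta_n(ab)-\eta_n(a)\eta_n(b)\|\longrightarrow0
$$
as $t\to\infty$. Thus $\Gamma^1$ is an asymptotic morphism homotopic to $\Gamma^0=0$.

Put $p_n(t)=\max(1-|t-n|,0)$, so that $\sum_{n\ge1}p_n(t)=1$ for $t\ge1$. Let $X_t\in\mathcal K\otimes A$ have first column $(\sqrt{p_n(t)}\,x_n)_{n\ge1}$, in the same block decomposition, and all other columns zero. This is a continuous path of contractions. Since $h(t-n)=1$ whenever $p_n(t)\ne0$, (3) and (2) give
$$
X_t^*\,\Gamma_t^1(a)\,X_t=e_{11}\otimes\sum_n p_n(t)\,x_n^*\,\eta_n(a)(1)\,x_n\longrightarrow j(a).
$$
By Lemma 2,
$$\psi_t(a)=\Gamma_t^1(a)-X_t\,j(a)\,X_t^*$$
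is an asymptotic morphism and $[[j]]+[[\psi]]=[[\Gamma^1]]=0$. So $A$ is homotopy symmetric.

### Homotopy symmetry implies (QH)

Put $B=M_2(\mathcal K\otimes A)$, and let $\Phi_t:A\to C([0,1],B)$ represent a homotopy from $0$ to $j\oplus\psi$ for some $\psi$. Since $\Phi_t(a)(0)\to0$, we may subtract this value and assume that $\Phi_t(a)\in\mathsf CB$. Restricting to integer $t$ gives a $*$-homomorphism
$$A\to\prod_n\mathsf CB\Big/\bigoplus_n\mathsf CB.$$
It is injective, because the upper left corner of $\Phi_n(a)(1)$ tends to $j(a)$. Take a cpc lift by [CE] and represent $B$ faithfully on $H$. The result is an asymptotic embedding into $\mathsf CL(H)$.

The last sentence of Theorem A now follows from [DL] and [CH], as stated in Section 1. ∎

## 4. Nilpotent groups

The following statement is due to Gabe [G]. Our proof uses Lemma 1 and an Eilenberg swindle. Comparing representations through their infinite multiples is in the spirit of [HR].

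**Proposition 3.** *Let $A$ be separable and nuclear. If $\operatorname{Prim}A$ has no nonempty compact open subset, then $A$ has property (QH).*

*Proof.* Fix a finite self-adjoint subset $F$ of the unit ball of $A$, and $\varepsilon>0$. Representations act on separable Hilbert spaces and may be degenerate. Call a representation $\sigma$ *good* if $\sigma=\mathrm{ev}_1\circ\gamma$ for a cpc map $\gamma:A\to\mathsf CL(H_\sigma)$ with
$$\|\gamma(ab)-\gamma(a)\gamma(b)\|\le\varepsilon\qquad(a,b\in F).$$
Zero representations are good. Goodness is preserved by unitary equivalence, finite direct sums and the countable multiple $\sigma\mapsto\sigma^\infty$. It also has the following stability property.

$(*)$ *If $\sigma$ is good and $\sigma'$ is a representation on the same space with $\|\sigma(a)-\sigma'(a)\|\le2\sqrt\varepsilon$ on $F$, then $\sigma'$ is good.*

To see this, prolong the path $\gamma$ by the segment $(1-s)\sigma+s\sigma'$. Its multiplicative defect is
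$$s(1-s)\big(\sigma(a)-\sigma'(a)\big)\big(\sigma(b)-\sigma'(b)\big),$$
which has norm at most $\varepsilon$ for $a,b\in F$.

Let $J$ be the intersection of the kernels of all good representations. Separability and finite direct sums give good representations $\sigma_n$ with
$$\|\sigma_n(a)\|\to\|a+J\|\qquad(a\in A).\tag{4}$$
We will show that the open set $\operatorname{Prim}J$ is compact, so that $J=0$. Then (4) provides a cpc map $A\to\mathsf CL(H)$ that is multiplicative and norm preserving to within $\varepsilon$ on $F$. Since $F$ and $\varepsilon$ are arbitrary, (QH) follows.

To prove compactness, let $J$ be the closure of an upward directed union of closed ideals $J_\lambda$. We must show that $J=J_\lambda$ for some $\lambda$. Choose $\delta>0$ with $\delta+\sqrt{3\delta}\le\sqrt\varepsilon$, and put $F'=F\cup\{a^*a:a\in F\}$.

By (4), the $\sigma_n$ form an asymptotic embedding of the nuclear algebra $A/J$. Apply Lemma 1 and lift the resulting column to a contractive column $x$ over $A$. We obtain a good representation $\sigma$ with
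$$\operatorname{dist}\big(x^*\sigma(a)x-a,\ J\big)<\delta\qquad(a\in F').$$
Since $F'$ is finite, the same holds with some $J_\lambda$ in place of $J$.

Let $\tau$ be a representation with kernel $J_\lambda$. Applying $\tau$ to the entries of $x$ gives a contraction $W:H_\tau\to H_\sigma\otimes H_\tau$. Put
$$
V=\begin{pmatrix}W\\(1-W^*W)^{1/2}\end{pmatrix},\qquad \pi=(\sigma\otimes1)\oplus0.
$$
Then $V$ is an isometry, $\pi$ is good, and $\|V^*\pi(a)V-\tau(a)\|<\delta$ on $F'$. Expanding the square gives
$$\|\pi(a)V-V\tau(a)\|^2\le3\delta\qquad(a\in F).$$

Identify $H_\tau$ with the range of $V$, and let $\kappa$ be the compression of $\pi$ to its orthogonal complement. For $a\in F=F^*$, both off-diagonal corners of $\pi(a)$ have norm at most $\sqrt{3\delta}$. Therefore
$$\|\pi(a)-\tau(a)\oplus\kappa(a)\|\le\delta+\sqrt{3\delta}\le\sqrt\varepsilon.$$
Write $\approx$ for agreement within $\sqrt\varepsilon$ on $F$, and $\cong$ for unitary equivalence. Then
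$$
\tau\oplus\pi^\infty\ \approx\ \tau\oplus(\tau\oplus\kappa)^\infty\ \cong\ (\tau\oplus\kappa)^\infty\ \approx\ \pi^\infty.
$$
By $(*)$, the representation $\tau\oplus\pi^\infty$ is good. Hence $J\subset\ker\tau=J_\lambda$. ∎

**Proof of Theorem B.** The group $G$ is amenable, so $I(G)$ is nuclear. Its primitive ideal space is the open subset $\operatorname{Prim}C^*(G)\setminus\{\ker\iota\}$. By Proposition 3 and Theorem A, it suffices to prove:

*Every nonempty compact open set $U\subset\operatorname{Prim}C^*(G)$ contains $\ker\iota$.*

We use induction on the nilpotency class, dividing by the centre $Z$ as in [DP]. The claim is clear for the trivial group. Otherwise $G/Z$ has smaller class and is again torsion-free [R, 5.2.19].

Let $J$ be the ideal corresponding to $U$, so that an irreducible representation $\rho$ has kernel in $U$ exactly when $\rho(J)\ne0$. The central character map $q:\operatorname{Prim}C^*(G)\to\widehat Z$ is continuous. Hence $q(U)$ is nonempty and compact. For $\pi_\chi=\operatorname{Ind}_Z^G\chi$, we claim that
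$$q(U)=\{\chi\in\widehat Z:\pi_\chi(J)\ne0\}.\tag{5}$$
If $\pi_\chi(J)\neq0$, some irreducible representation factoring through $\pi_\chi$ is nonzero on $J$, and its central character is $\chi$. Conversely, let $\rho$ be irreducible with central character $\chi$ and $\rho(J)\ne0$. Since $G/Z$ is amenable, its regular representation $\lambda_{G/Z}$ weakly contains the trivial one. So $\rho$ is weakly contained in
$$\rho\otimes\lambda_{G/Z}\cong\operatorname{Ind}_Z^G(\rho|_Z),$$
which is a multiple of $\pi_\chi$. Thus $\pi_\chi(J)\ne0$, proving (5).

A section $r:G/Z\to G$ realizes all the $\pi_\chi$ on $\ell^2(G/Z)$, by
$$\pi_\chi(g)\delta_y=\chi\big(r(gy)^{-1}g\,r(y)\big)\,\delta_{gy}.$$
Therefore $\chi\mapsto\pi_\chi(a)$ is strongly continuous for every $a\in C^*(G)$, and the set (5) is open.

Since $Z$ is torsion-free, $\widehat Z$ is connected, so $q(U)=\widehat Z$. In particular, $U$ meets the closed subset $q^{-1}(1)=\operatorname{Prim}C^*(G/Z)$. The intersection is nonempty, compact and relatively open. By induction it contains $\ker\iota$. ∎

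## References

[B] E. Blanchard, *Subtriviality of continuous fields of nuclear C\*-algebras*, J. Reine Angew. Math. 489 (1997), 133–149.

[BO] N. Brown and N. Ozawa, *C\*-algebras and finite-dimensional approximations*, Amer. Math. Soc., 2008.

[CE] M.-D. Choi and E. Effros, *The completely positive lifting problem for C\*-algebras*, Ann. of Math. 104 (1976), 585–609.

[CH] A. Connes and N. Higson, *Déformations, morphismes asymptotiques et K-théorie bivariante*, C. R. Acad. Sci. Paris 311 (1990), 101–106.

[DL] M. Dadarlat and T. Loring, *K-homology, asymptotic representations, and unsuspended E-theory*, J. Funct. Anal. 126 (1994), 367–382.

[DP] M. Dadarlat and U. Pennig, *Deformations of nilpotent groups and homotopy symmetric C\*-algebras*, Math. Ann. 367 (2017); arXiv:1509.07737.

[DP2] M. Dadarlat and U. Pennig, *Connective C\*-algebras*, J. Funct. Anal. 272 (2017); arXiv:1609.09453.

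[G] J. Gabe, *Traceless AF embeddings and unsuspended E-theory*, Geom. Funct. Anal. 30 (2020); arXiv:1804.08095.

[HR] U. Haagerup and M. Rørdam, *Perturbations of the rotation C\*-algebras and of the Heisenberg commutation relation*, Duke Math. J. 77 (1995), 627–656.

[K] G. Kasparov, *Hilbert C\*-modules: theorems of Stinespring and Voiculescu*, J. Operator Theory 4 (1980), 133–150.

[R] D. Robinson, *A course in the theory of groups*, 2nd ed., Springer, 1996.

[T] K. Thomsen, *Discrete asymptotic homomorphisms in E-theory and KK-theory*; Lemma 5.6 and Theorem 7.2, as cited in [DP].

[V] D. Voiculescu, *A note on quasi-diagonal C\*-algebras and homotopy*, Duke Math. J. 62 (1991), 267–271.
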